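\documentclass[twocolumn,english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{remrk}{Remark}
\newtheorem{cor}{Corollary}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{A Short Proof of the Descent Guarantee for Geometric Low-Rank Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Completing a low-rank matrix amounts to finding a column space that agrees with the revealed entries. Dai, Kerman and Milenkovic measured this agreement by a geometric objective function. For rank-one matrices with arbitrary sampling, and for fully sampled matrices of arbitrary rank, they proved that almost every starting point is joined to a global minimizer by a path of descent. We give a short proof that covers both scenarios with one path. The path shrinks the error component of the starting point by the factor $1-t$, and this multiplies the objective function by exactly $(1-t)^{2}$. The argument needs only the polar decomposition and the Pythagorean theorem, and it applies to every starting point.
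\end{abstract}

\section{Introduction}

Many data sets take the form of a matrix that has low rank but is only partly observed. Filling in the missing entries is the task of low-rank matrix completion. Guarantees for this task are available for nuclear norm minimization \cite{CR}, for descent on Grassmann manifolds \cite{KMO}, and for factorization methods \cite{GLM}. These results assume that the matrix is incoherent and that the entries are sampled at random.

A guarantee of a different kind was obtained by Dai, Kerman and Milenkovic \cite{DKM}. They search for a column space using a continuous objective function $f_{G}$, built from one principal angle for each column. Their main theorem \cite[Theorem 2]{DKM} concerns two scenarios: rank one with any sampling pattern, and full sampling with any rank. It states that, with probability one, a random starting point is joined to a zero of $f_{G}$ by a path along which $f_{G}$ decreases. No incoherence is assumed.

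The proof in \cite{DKM} treats the two scenarios by different methods. For rank one, it differentiates along a normalized line segment. For full sampling, it constructs a Grassmann geodesic from principal vectors and pairs its velocity with the gradient of each summand of $f_{G}$. Both computations take place at the initial point, under two genericity assumptions. A continuation argument then carries the conclusion along the path.

Later work has clarified closely related problems. For the fully sampled Frobenius cost, Pitaval, Dai and Tirkkonen \cite{PDT} proved global convergence of the gradient flow. Ahn and Suarez \cite[Section 3.1]{AS} wrote that cost as a weighted sum of squared sines of principal angles, and used its gradient and Hessian to exclude spurious local minima. Their formula is the closest precedent for our argument, and our identity in the fully sampled case can also be derived from it. For the block Rayleigh quotient, Alimisis and Vandereycken \cite{AV} bounded the slope of the geodesic toward the optimum, using the CS decomposition and the Riemannian logarithm. All of these analyses work with the Riemannian geometry of the Grassmann manifold.

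The present proof may be summarized in three points.
\begin{enumerate}
\item We write the starting point as a part lying in the true column space plus an orthogonal error $\bm{Z}$. We replace $\bm{Z}$ by $(1-t)\bm{Z}$, and adjust the first part so that the columns stay orthonormal.
\item In each scenario, a two-line computation shows that every summand of $f_{G}$ is then multiplied by $(1-t)^{2}$. No geodesics, gradients or continuation arguments are involved.
\item The identity is valid for every starting point, so the genericity assumptions and the probabilistic step are no longer needed.
\end{enumerate}
The path itself is a known curve: it is given by the orthographic retraction \cite{AM}, based at the solution. Our contribution is the observation that $f_{G}$ is exactly quadratic along it in both scenarios.

Section~\ref{sec:prelim} fixes notation and constructs the path. Section~\ref{sec:metric} recalls the geometric objective function. The main theorem is stated and proved in Section~\ref{sec:guarantee}, and Section~\ref{sec:conclusion} concludes. The Appendix gives a short proof of the closure theorem of \cite{DKM}, which the main proof does not use.

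\section{\label{sec:prelim}Low-Rank Matrix Completion and Preliminaries}

\subsection{Consistent column spaces}

Let $\bm{X}=[\bm{x}_{1},\cdots,\bm{x}_{n}]\in\mathbb{R}^{m\times n}$ have rank $r\ge1$, and let $\spn(\bm{X})$ be its column space. Write $[n]=\{1,\cdots,n\}$. The revealed entries are indexed by $\Omega\subset[m]\times[n]$, and those in column $i$ by $\Omega_{i}\subset[m]$. The \emph{observed part} of a vector, for column $i$, is obtained by setting its entries outside $\Omega_{i}$ to zero. We denote the observed part of $\bm{x}_{i}$ by $\bm{x}_{\Omega,i}$. All vector norms are Euclidean.

Candidate column spaces are represented by elements of
\[
\mathcal{U}_{m,r}=\left\{ \bm{U}\in\mathbb{R}^{m\times r}:\;\bm{U}^{T}\bm{U}=\bm{I}\right\} .
\]
We call $\bm{U}$ \emph{consistent} with column $i$ if some vector of $\spn(\bm{U})$ has observed part $\bm{x}_{\Omega,i}$. Such matrices form a set $\mathcal{U}_{F,i}$. Completing the matrix means finding a point of $\mathcal{U}_{F}=\bigcap_{i}\mathcal{U}_{F,i}$.

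\subsection{A path to a given subspace}

We use two textbook facts \cite[Chapter 7]{HJ}. A symmetric positive semidefinite (PSD) matrix has a unique PSD square root. Every real square matrix, singular or not, has a polar decomposition $\bm{Q}\bm{H}$ with $\bm{Q}$ orthogonal and $\bm{H}$ PSD.

\begin{lemma}
\label{lem:path}Let $\bm{U}_{0}\in\mathcal{U}_{m,r}$, and let $\mathcal{S}\subset\mathbb{R}^{m}$ be a subspace of dimension $r$. There exist $\bm{Y}\in\mathcal{U}_{m,r}$ spanning $\mathcal{S}$ and $\bm{Z}\in\mathbb{R}^{m\times r}$ with $\bm{Y}^{T}\bm{Z}=\bm{0}$ such that
\begin{align}
\bm{U}(t) & =\bm{Y}\bm{H}(t)+(1-t)\bm{Z},\quad t\in[0,1],\label{eq:path}\\
\bm{H}(t) & =\left(\bm{I}-(1-t)^{2}\bm{Z}^{T}\bm{Z}\right)^{1/2},\label{eq:H}
\end{align}
defines a continuous path in $\mathcal{U}_{m,r}$ from $\bm{U}_{0}$ to $\bm{Y}$.
\end{lemma}
\begin{IEEEproof}
Take any $\bm{Y}_{0}\in\mathcal{U}_{m,r}$ spanning $\mathcal{S}$, and a polar decomposition $\bm{Y}_{0}^{T}\bm{U}_{0}=\bm{Q}\bm{H}$. Put $\bm{Y}=\bm{Y}_{0}\bm{Q}$ and $\bm{Z}=\bm{U}_{0}-\bm{Y}\bm{H}$. Then $\bm{Y}^{T}\bm{U}_{0}=\bm{H}$, so $\bm{Y}^{T}\bm{Z}=\bm{0}$ and
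\[
\bm{I}=\bm{U}_{0}^{T}\bm{U}_{0}=\bm{H}^{2}+\bm{Z}^{T}\bm{Z}.
\]
Hence the eigenvalues of $\bm{Z}^{T}\bm{Z}$ lie in $[0,1]$, and $\bm{H}(t)$ is well defined and continuous, with $\bm{H}(0)=\bm{H}$ and $\bm{H}(1)=\bm{I}$. This gives $\bm{U}(0)=\bm{U}_{0}$ and $\bm{U}(1)=\bm{Y}$. Finally,
\[
\bm{U}(t)^{T}\bm{U}(t)=\bm{H}(t)^{2}+(1-t)^{2}\bm{Z}^{T}\bm{Z}=\bm{I}.
\]
\end{IEEEproof}

\section{\label{sec:metric}The Geometric Metric}

We recall the objective function of \cite{DKM}. If $\bm{x}_{\Omega,i}=\bm{0}$, the \emph{atomic function} $f_{G,i}$ is identically zero. Otherwise, put $\bar{\bm{x}}_{\Omega,i}=\bm{x}_{\Omega,i}/\|\bm{x}_{\Omega,i}\|$ and
\[
\bm{B}_{i}=\left[\bar{\bm{x}}_{\Omega,i},\bm{e}_{k_{1}},\cdots,\bm{e}_{k_{\ell}}\right],
\]
where $\bm{e}_{k_{1}},\cdots,\bm{e}_{k_{\ell}}$ are the standard basis vectors indexed by $[m]\setminus\Omega_{i}$. The columns of $\bm{B}_{i}$ are orthonormal. They span the vectors whose observed part is a multiple of $\bm{x}_{\Omega,i}$, so that
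\begin{equation}
\bm{x}_{i}\in\spn(\bm{B}_{i}).\label{eq:xinB}
\end{equation}
(Spans of this kind appear earlier in the work of Jacobs \cite{Jacobs}.) With $\lambda_{\max}$ denoting the largest singular value, define
\[
f_{G,i}(\bm{U})=1-\lambda_{\max}^{2}\left(\bm{B}_{i}^{T}\bm{U}\right),\qquad f_{G}=\sum_{i=1}^{n}f_{G,i}.
\]
These functions are continuous and nonnegative on $\mathcal{U}_{m,r}$. Let $\mathcal{U}_{G,i}$ and $\mathcal{U}_{G}$ be the zero sets of $f_{G,i}$ and $f_{G}$, respectively. The following result explains the choice of $f_{G,i}$.

\begin{thm}[{\cite[Theorem 1]{DKM}}]
\label{thm:closure}For each $i\in[n]$, one has $\mathcal{U}_{G,i}=\overline{\mathcal{U}_{F,i}}$.
\end{thm}

A proof can be found in the Appendix.

\section{\label{sec:guarantee}Performance Guarantees}

We now state the main theorem of \cite{DKM} in a sharper form.

\begin{thm}
\label{thm:main}Suppose that one of the following holds:
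\begin{enumerate}
\item \emph{(rank one)} $r=1$, and $\Omega$ is arbitrary;
\item \emph{(full sampling)} $\Omega=[m]\times[n]$, and $r$ is arbitrary.
\end{enumerate}
Then for every $\bm{U}_{0}\in\mathcal{U}_{m,r}$ there is a continuous path $\bm{U}(t)\in\mathcal{U}_{m,r}$, $t\in[0,1]$, with $\bm{U}(0)=\bm{U}_{0}$ and $\spn(\bm{U}(1))=\spn(\bm{X})$, such that
\begin{equation}
f_{G,i}(\bm{U}(t))=(1-t)^{2}f_{G,i}(\bm{U}_{0})\label{eq:identity}
\end{equation}
for all $i\in[n]$ and $t\in[0,1]$. In particular, $\bm{U}(1)\in\mathcal{U}_{G}$, and for each $t\in(0,1)$,
\begin{equation}
\frac{d}{dt}f_{G}(\bm{U}(t))=-2(1-t)f_{G}(\bm{U}_{0})\le0,\label{eq:descent}
\end{equation}
with equality if and only if $\bm{U}_{0}\in\mathcal{U}_{G}$.
\end{thm}

Theorem 2 of \cite{DKM} is the last assertion, for an isotropically distributed $\bm{U}_{0}$ and with probability one.

\subsection{Proof of Theorem \ref{thm:main}}

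Take the path of Lemma~\ref{lem:path} with $\mathcal{S}=\spn(\bm{X})$. Since \eqref{eq:identity} is trivial when $\bm{x}_{\Omega,i}=\bm{0}$, fix an $i$ with $\bm{x}_{\Omega,i}\ne\bm{0}$. In both scenarios $\bm{B}_{i}^{T}\bm{U}(t)$ is a single column or a single row, so its largest singular value is its length.

\emph{Rank-one case.} The vector $\bm{Y}$ is a multiple of $\bm{x}_{i}$. By \eqref{eq:xinB}, it is annihilated by the orthogonal projection $\bm{P}=\bm{I}-\bm{B}_{i}\bm{B}_{i}^{T}$. The Pythagorean theorem and \eqref{eq:path} give
\begin{align*}
f_{G,i}(\bm{U}(t)) & =1-\|\bm{B}_{i}^{T}\bm{U}(t)\|^{2}\\
 & =\|\bm{P}\bm{U}(t)\|^{2}=(1-t)^{2}\|\bm{P}\bm{Z}\|^{2}.
\end{align*}

\emph{Full-sampling case.} Here $\bm{B}_{i}=\bm{x}_{i}/\|\bm{x}_{i}\|=\bm{Y}\bm{w}$ for a unit vector $\bm{w}\in\mathbb{R}^{r}$. Since $\bm{U}(t)^{T}\bm{Y}=\bm{H}(t)$, equation \eqref{eq:H} gives
\begin{align*}
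f_{G,i}(\bm{U}(t)) & =1-\|\bm{U}(t)^{T}\bm{Y}\bm{w}\|^{2}\\
 & =1-\bm{w}^{T}\bm{H}(t)^{2}\bm{w}=(1-t)^{2}\|\bm{Z}\bm{w}\|^{2}.
\end{align*}

In either case, $f_{G,i}(\bm{U}(t))$ is a constant times $(1-t)^{2}$. Setting $t=0$ identifies the constant and proves \eqref{eq:identity}. Summing over $i$ yields $f_{G}(\bm{U}(t))=(1-t)^{2}f_{G}(\bm{U}_{0})$, from which the remaining assertions follow.\hfill$\blacksquare$

\subsection{Consequences and Scope}

\begin{cor}
In both scenarios of Theorem~\ref{thm:main}, every local minimizer of $f_{G}$ lies in $\mathcal{U}_{G}$.
\end{cor}
\begin{IEEEproof}
If $f_{G}(\bm{U}_{0})>0$, the points $\bm{U}(t)$ with $t>0$ have smaller values of $f_{G}$, and they tend to $\bm{U}_{0}$ as $t\to0$.
\end{IEEEproof}

\begin{remrk}
By \eqref{eq:identity}, the right derivative of $f_{G,i}(\bm{U}(t))$ at $t=0$ is $-2f_{G,i}(\bm{U}_{0})$. This recovers the column-by-column statements \cite[Theorems 3 and 4]{DKM}, without their Assumptions I and II.
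\end{remrk}

\begin{remrk}
The singular values $\sigma_{j}$ of $\bm{Z}$ are the sines of the principal angles between $\spn(\bm{U}_{0})$ and $\spn(\bm{X})$. A shortest geodesic scales these angles, whereas the path \eqref{eq:path} scales their sines. In a fixed eigenbasis of $\bm{Z}^{T}\bm{Z}$, the matrix $\bm{H}(t)$ is diagonal with entries $(1-(1-t)^{2}\sigma_{j}^{2})^{1/2}$. The path is therefore smooth on $(0,1]$, and also at $t=0$ unless some angle equals $\pi/2$. In that event its initial speed is infinite, which is why \eqref{eq:identity} can hold even when $\bm{U}_{0}$ is a saddle point.
\end{remrk}

\begin{remrk}
As in \cite{DKM}, the path depends on the unknown matrix, so Theorem~\ref{thm:main} describes the objective function and is not itself an algorithm. The randomized gradient method discussed after the theorem in \cite{DKM} is a separate matter, which we do not analyze. We note only that in both scenarios
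\[
f_{G}(\bm{U})=N-\operatorname{trace}\Big(\bm{U}^{T}\sum_{i}\bm{B}_{i}\bm{B}_{i}^{T}\bm{U}\Big),
\]
where the sum runs over the $N$ columns with $\bm{x}_{\Omega,i}\ne\bm{0}$. Up to a constant, this is the block Rayleigh quotient objective, for which steepest descent is studied in \cite{AV}.
\end{remrk}

\section{\label{sec:conclusion}Conclusion}

We reduced the descent guarantee of Dai, Kerman and Milenkovic to one identity: scaling the error of an estimate by $1-t$ scales every atomic function by $(1-t)^{2}$. The identity holds from every starting point, and the path ends at the true column space. The proof relies on the fact that one of $\spn(\bm{X})$ and $\spn(\bm{B}_{i})$ contains the other. This generally fails when $r>1$ and entries are missing, and we make no claim in that setting.

\appendix[Proof of Theorem \ref{thm:closure}]

If $\bm{x}_{\Omega,i}=\bm{0}$, both sets equal $\mathcal{U}_{m,r}$. Otherwise, $\lambda_{\max}(\bm{B}_{i}^{T}\bm{U})$ is the maximum of $\|\bm{B}_{i}^{T}\bm{b}\|$ over unit vectors $\bm{b}\in\spn(\bm{U})$. Hence $\bm{U}\in\mathcal{U}_{G,i}$ exactly when $\spn(\bm{U})\cap\spn(\bm{B}_{i})$ contains a unit vector $\bm{b}$. The observed part of such a vector is $\langle\bm{b},\bar{\bm{x}}_{\Omega,i}\rangle\bar{\bm{x}}_{\Omega,i}$, so $\bm{U}\in\mathcal{U}_{F,i}$ exactly when $\bm{b}$ can be chosen with $\langle\bm{b},\bar{\bm{x}}_{\Omega,i}\rangle\ne0$. Since $\mathcal{U}_{G,i}$ is closed, it contains $\overline{\mathcal{U}_{F,i}}$.

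Conversely, let $\bm{U}\in\mathcal{U}_{G,i}\setminus\mathcal{U}_{F,i}$, so that $\bm{b}\perp\bar{\bm{x}}_{\Omega,i}$. Let $\bm{R}_{\epsilon}$ rotate $\bm{b}$ toward $\bar{\bm{x}}_{\Omega,i}$ by an angle $\epsilon\in(0,\pi)$, fixing all vectors orthogonal to both. Then $\spn(\bm{R}_{\epsilon}\bm{U})\cap\spn(\bm{B}_{i})$ contains $\bm{b}\cos\epsilon+\bar{\bm{x}}_{\Omega,i}\sin\epsilon$. Thus $\bm{R}_{\epsilon}\bm{U}\in\mathcal{U}_{F,i}$, and $\bm{R}_{\epsilon}\bm{U}\to\bm{U}$ as $\epsilon\to0$.\hfill$\blacksquare$

\begin{remrk}
The extension $\mathcal{U}_{G}=\overline{\mathcal{U}_{F}}$, stated after Theorem 1 in \cite{DKM}, does not hold in general. Take $\bm{X}=[\bm{e}_{2},\bm{e}_{3}]\in\mathbb{R}^{4\times2}$ with only the first row hidden. Every element of $\mathcal{U}_{F}$ has a zero fourth row, yet $[\bm{e}_{1},\bm{e}_{4}]\in\mathcal{U}_{G}$. Theorem~\ref{thm:main} is unaffected, and its path ends in $\mathcal{U}_{F}$ itself.
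\end{remrk}

\begin{thebibliography}{10}

\bibitem{CR} E.~J. Cand\`es and B.~Recht, ``Exact matrix completion via convex optimization,'' \emph{Found. Comput. Math.}, vol.~9, no.~6, pp.~717--772, 2009.

\bibitem{KMO} R.~H. Keshavan, A.~Montanari, and S.~Oh, ``Matrix completion from a few entries,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~6, pp.~2980--2998, 2010.

\bibitem{GLM} R.~Ge, J.~D. Lee, and T.~Ma, ``Matrix completion has no spurious local minimum,'' arXiv:1605.07272, 2016.

\bibitem{DKM} W.~Dai, E.~Kerman, and O.~Milenkovic, ``A geometric approach to low-rank matrix completion,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~1, pp.~237--247, 2012. Statements and numbering are cited from arXiv:1006.2086.

\bibitem{PDT} R.-A. Pitaval, W.~Dai, and O.~Tirkkonen, ``Convergence of gradient descent for low-rank matrix approximation,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~8, pp.~4451--4457, 2015.

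\bibitem{AS} K.~Ahn and F.~Suarez, ``Riemannian perspective on matrix factorization,'' arXiv:2102.00937, 2021.

\bibitem{AV} F.~Alimisis and B.~Vandereycken, ``Geodesic convexity of the symmetric eigenvalue problem and convergence of Riemannian steepest descent,'' arXiv:2209.03480, 2022.

\bibitem{AM} P.-A. Absil and J.~Malick, ``Projection-like retractions on matrix manifolds,'' \emph{SIAM J. Optim.}, vol.~22, no.~1, pp.~135--158, 2012.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}, 2nd~ed. Cambridge University Press, 2013.

\bibitem{Jacobs} D.~W. Jacobs, ``Linear fitting with missing data for structure-from-motion,'' \emph{Comput. Vis. Image Underst.}, vol.~82, no.~1, pp.~57--81, 2001.

\end{thebibliography}

\end{document}
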